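\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremi}{Theorem}
\newtheorem{corollaryi}[theoremi]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\slmn}{\mathfrak{sl}(m|n)}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\Zt}{\mathsf{Z}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\YY}{\mathsf{Y}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\w}{\mathsf{w}}
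\newcommand{\brk}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\begin{document}

\title[Relative modularity of quantum $sl(m|n)$]
{Relative modular categories from special linear Lie superalgebras
via a trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anghel, Geer and Patureau-Mirand proved that weight modules over unrolled
quantum $\slmn$ at an odd root of unity form a relative modular category.
We give a shorter proof. A comparison of twists gives generic
semisimplicity. The m-trace and the modularity condition then both come
from one trace formula, which follows from the orthogonality of the
characters of a finite abelian group. The proof works for every odd order
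$\ell\ge3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A generic module over quantum $\slmn$ has quantum dimension zero, so the
usual Reshetikhin--Turaev construction extracts nothing from it. The remedy
is to use a \emph{modified trace}, or \emph{m-trace} \cite{GKP1}. The
categories whose m-trace leads to 3-manifold invariants and to Extended
Topological Quantum Field Theories (ETQFTs) are the \emph{relative modular
categories} of \cite{CGP,D}. Their axioms are listed in
Subsection~\ref{SS:def}.

Let $m\ne n$ be positive integers, let $\xi=\exp(2\pi\sqrt{-1}/\ell)$, and
let $\D$ be the category of weight modules over the unrolled quantum
supergroup $U_\xi^H\slmn$. The main theorem of Anghel, Geer and
Patureau-Mirand \cite[Theorem 1]{AGP} says that $\D$ is relative modular for
odd $\ell\ge m+n-1$. We reprove it with the same braiding, pivot, grading
group $\Gr$, translation group $\Zt$ and critical set $\XX$, and without the
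bound on $\ell$ (see Theorem~\ref{T:main} below).

\begin{theoremi}[Relative modularity]\label{T:intro}
For every odd $\ell\ge3$, the category $\D$ is a modular $\Gr$-category
relative to $(\Zt,\XX)$.
\end{theoremi}

As in \cite{AGP}, De Renzi's construction \cite{D} then applies.

\begin{corollaryi}[ETQFTs]
For every odd $\ell\ge3$, the category $\D$ defines an ETQFT.
\end{corollaryi}

Besides the construction of the ribbon structure, the proof in \cite{AGP}
has three parts.
\begin{enumerate}
\item Generic semisimplicity uses a typicality criterion based on \cite{Z},
results of De Concini and Kac \cite{DK}, and a density argument in an
auxiliary algebra.
\item The m-trace comes from \cite{GKP2}, after unimodularity has been
deduced from the action of the top PBW monomials on $V\otimes V^*$.
\item For modularity, one constructs a simple projective module of degree
zero and finds its character. This module is used to factor transparent
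morphisms, so that the argument of \cite{DGP} applies.
\end{enumerate}
The case of $\mathfrak{sl}(2|1)$ was first studied by Ha \cite{Ha}. Porter
and Young \cite{PY} recently treated $\mathfrak{osp}(2|2n)$ with a similar
outline. Geer, Patureau-Mirand and Rupert \cite{GPR} gave a general criterion
for part (3). It starts from a unimodular relative pre-modular category and
requires an invertible $S$-matrix and a $\Zt$-trivial M\"uger center in
degree zero.

Here part (1) is replaced by a comparison of two eigenvalues of the twist
and a splitting argument. Parts (2) and (3) are both replaced by
Theorem~\ref{T:trace}. For an endomorphism $f$ of a projective module of
degree zero, it says, up to translation by $\Zt$, that
\[
\text{trace on invariants}\;=\;\text{average of the supercharacter of }f
\;=\;\text{trace on coinvariants}.
\]
Equality of the outer terms produces the m-trace, and their equality with
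the middle term is the modularity condition. The formula is easy after
tensoring with two generic modules, and a dimension count removes these
factors. We use no typicality criterion, transparent morphisms or handle
slides. The only results on quantum supergroups that we quote are the Hopf
structure, the PBW theorem and the $\hbar$-adic $R$-matrix. All three are also
taken as known in \cite{AGP}.

Several ingredients are borrowed, and we include their proofs. The
truncation of the $R$-matrix and the highest weight computations are those
of \cite{GP1,AGP}. The ribbon property is extended from generic modules as
in \cite{GP2}, and the construction of the m-trace from
Corollary~\ref{C:trace} adapts \cite{GKP2}. Our use of the twist is the
classical Casimir argument. The trace formula is modelled on Weyl's
integration formula. For factorisable finite tensor categories, a related
link between characters and m-traces is due to Gainutdinov and Runkel
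\cite{GR}. The number of simple $\Zt$-orbits in degree zero is already
compared with the size of the $S$-matrix in \cite{GPR}, in order to control
the M\"uger center. What we add is a direct proof of the trace formula that
presupposes no m-trace, and the deduction of (2) and (3) from it. The
perturbative quotient category, which is the second subject of \cite{AGP},
is not considered here.

\section{Preliminaries}
All modules are $\Z/2$-graded, $\bar v$ is the parity of $v$, and tensor
products obey the sign rule. Fix an odd integer $\ell\ge3$. For $x\in\C$, put
$\xi^x=\exp(2\pi\sqrt{-1}\,x/\ell)$ and $\{x\}=\xi^x-\xi^{-x}$.

\subsection{The Lie superalgebra $\slmn$}
Let $r=m+n-1$. Put $d_i=1$ for $i\le m$ and $d_i=-1$ for $i>m$. Take vectors
$\varepsilon_1,\dots,\varepsilon_{m+n}$ with
$\brk{\varepsilon_i,\varepsilon_j}=d_i\delta_{ij}$. The positive roots are the
$\varepsilon_i-\varepsilon_j$ with $i<j$. The $mn$ roots with $i\le m<j$ are
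odd and form the set $\Delta^+_{\bar1}$. The others are even and form
$\Delta^+_{\bar0}$. The simple roots $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$
generate the root lattice $\Lambda_R$. The form is integral on $\Lambda_R$.
Since $m\ne n$, it is non-degenerate on $\h^*=\Lambda_R\otimes\C$.

Let $2\rho_{\bar0}$ and $2\rho_{\bar1}$ be the sums of the even and of the odd
positive roots. They satisfy
$\brk{2\rho_{\bar0}-2\rho_{\bar1},\alpha_i}=\brk{\alpha_i,\alpha_i}$. Set
\[
\varpi=-2(\ell-1)\rho_{\bar0}-2\rho_{\bar1}\in\Lambda_R,\qquad
\tilde\lambda=\lambda+\varpi/2\quad(\lambda\in\h^*).
\]
The weight $\varpi$ is called $\pi$ in \cite{AGP}.

\subsection{Quantum supergroups associated to $\slmn$}
Let $\K\subset\C(q)$ be the ring of rational functions regular at $\xi$. The
$\K$-superalgebra $U_q$ has generators $E_i,F_i$ and commuting invertible
generators $K_i$, for $1\le i\le r$. Only $E_m$ and $F_m$ are odd. The
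relations are
\begin{gather*}
K_iE_jK_i^{-1}=q^{\brk{\alpha_i,\alpha_j}}E_j,\qquad
K_iF_jK_i^{-1}=q^{-\brk{\alpha_i,\alpha_j}}F_j,\\
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q^{d_i}-q^{-d_i}},\qquad
E_m^2=F_m^2=0,
\end{gather*}
together with the quantum Serre relations of $\slmn$ \cite{Y}. For
$\beta=\sum k_i\alpha_i\in\Lambda_R$, put $K_\beta=\prod K_i^{k_i}$.

Let $E_\alpha,F_\alpha$ be Yamane's root vectors. An \emph{exponent} is a
family $a=(a_\alpha)$ of non-negative integers indexed by the positive roots,
with $a_\alpha\le1$ for odd $\alpha$. It is \emph{restricted} if
$a_\alpha<\ell$ for all $\alpha$. We write $|a|=\sum a_\alpha\alpha$,
$E^a=\prod E_\alpha^{a_\alpha}$ and $F^a=\prod F_\alpha^{a_\alpha}$, with the
roots in lexicographic order.

To obtain the \emph{unrolled quantum supergroup} $U=U_\xi^H\slmn$, set
$q=\xi$ and impose $E_\alpha^\ell=F_\alpha^\ell=0$ for even $\alpha$. Then
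adjoin even elements $H_i$ that commute with each other and with the $K_j$,
and satisfy
\[
[H_i,E_j]=d_i\brk{\alpha_i,\alpha_j}E_j,\qquad
[H_i,F_j]=-d_i\brk{\alpha_i,\alpha_j}F_j.
\]
The $\hbar$-adic version $U_\hbar$ is defined over $\C[[\hbar]]$ by the same
relations without those on $\ell$th powers, with $q=e^{\hbar/2}$ and
$K_i=q^{d_iH_i}$. All three are Hopf superalgebras, with $H_i$ primitive,
$K_i$ group-like, and
\[
\Delta(E_i)=E_i\otimes1+K_i^{-1}\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i+1\otimes F_i.
\]
We quote two structure theorems. For the first, see \cite{Y,Z}, and also
\cite[\S2]{AAY} and \cite[\S7.1]{Zc} for roots of unity.

\begin{theorem}[PBW]\label{T:PBW}
The monomials $F^aK_\beta E^b$ form a $\K$-basis of $U_q$, and they are
linearly independent over $\C((\hbar))$ in $U_\hbar[\hbar^{-1}]$. In $U$, the
restricted monomials $E^a$ and $F^a$ form bases of the subalgebras $U^+$ and
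$U^-$ generated by the $E_i$ and by the $F_i$. With $U^0=\C[H_i,K_i^{\pm1}]$,
the multiplication maps $U^\mp\otimes U^0\otimes U^\pm\to U$ are bijective.
\end{theorem}

In particular, $U^\pm$ has dimension $D=\ell^{|\Delta^+_{\bar0}|}2^{mn}$, and
the lowest weight of $U^-$ is $\varpi$.

\begin{theorem}[{\cite{KT}, \cite[Lemma 10.3.1 and Theorem 10.6.1]{Y}}]
\label{T:R}
Let $\mathcal H=q^{t}$, where $t\in\h\otimes\h$ is the tensor given by the form
on $\h^*$. Then $U_\hbar$ is quasitriangular, with $R$-matrix
\[
\mathcal R=\Big(\sum_a r_a\Big)\mathcal H,\qquad r_a=\gamma_a\,E^a\otimes F^a.
\]
Here $\gamma_0=1$, and up to a sign and an integer power of $q$ we have
$\gamma_a=\prod_\alpha(q-q^{-1})^{a_\alpha}/[a_\alpha]!$, where
$[k]=(q^k-q^{-k})/(q-q^{-1})$.
\end{theorem}

Since $\ell$ is odd, $\gamma_a\in\K$ for restricted $a$.

\begin{definition}[The category $\D$]
A vector has \emph{weight} $\nu\in\h^*$ if each $H_i$ acts on it by
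$d_i\brk{\alpha_i,\nu}$ and each $K_i$ by $\xi^{\brk{\alpha_i,\nu}}$. An object
of $\D$ is a finite-dimensional $U$-module $M$ that is the sum of its weight
spaces $M_\nu$. Morphisms are even $U$-linear maps.
\end{definition}

\subsection{Relative modular categories}\label{SS:def}
In a $\C$-linear pivotal category we use the duality maps
$\coev_M:\unit\to M\otimes M^*$ and $\ev_M:M\otimes M^*\to\unit$. The partial
trace of $f\in\End(P\otimes M)$ is
\[
\ptr_M(f)=(\Id_P\otimes\ev_M)(f\otimes\Id_{M^*})(\Id_P\otimes\coev_M).
\]
An \emph{m-trace} on the projective objects consists of linear forms $\mt_P$
on $\End(P)$ such that $\mt_P(f'f)=\mt_{P'}(ff')$ and
$\mt_{P\otimes M}=\mt_P\circ\ptr_M$. We write $\qd(P)=\mt_P(\Id_P)$. An object
is \emph{simple} if its endomorphism ring is $\C$, and \emph{regular} if its
evaluation is an epimorphism.

\begin{definition}[\cite{CGP,D}]\label{D:mod}
Let $\Gr,\Zt$ be abelian groups. Let $\XX=-\XX$ be a subset of $\Gr$ that is
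\emph{small}, meaning that finitely many translates of it never cover $\Gr$.
Let $\mathscr C=\bigoplus_{g\in\Gr}\mathscr C_g$ be a $\Gr$-graded
$\C$-linear ribbon category with simple unit, braiding $c$ and twist
$\theta$. It is a \emph{modular $\Gr$-category relative to $(\Zt,\XX)$} if it
has the following data.
\begin{enumerate}
\item \emph{Free realisation.} Objects $\sigma(z)\in\mathscr C_0$, for
$z\in\Zt$, with quantum dimension $\pm1$ and trivial twist. They satisfy
$\sigma(0)=\unit$, $\sigma(z)\otimes\sigma(z')=\sigma(z+z')$, and
$V\otimes\sigma(z)\not\cong V$ for $V$ simple and $z\ne0$.
\item \emph{Compatibility.} A bicharacter $\psi:\Gr\times\Zt\to\C^*$ with
$c_{\sigma(z),M}c_{M,\sigma(z)}=\psi(g,z)\Id$ for $M\in\mathscr C_g$.
\item \emph{Generic semisimplicity.} For each $g\notin\XX$, a finite set
$\Theta(g)$ of regular simple objects. The objects $V\otimes\sigma(z)$, for
$(V,z)\in\Theta(g)\times\Zt$, have no non-zero morphisms between distinct
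members. Every identity morphism in $\mathscr C_g$ is a finite sum of
morphisms factoring through them.
\item A non-zero \emph{m-trace} on the projective objects.
\item \emph{Modularity.} A scalar $\zeta\ne0$ such that, for all
$g,h\notin\XX$, all $V,V'\in\Theta(g)$ and $P=V\otimes V'^*$,
\begin{equation}\label{E:mod}
\qd(V)\sum_{W\in\Theta(h)}\qd(W)\ptr_W(c_{W,P}c_{P,W})=
\begin{cases}\zeta\,\coev_V\circ\ev_V&\text{if }V=V',\\
0&\text{otherwise.}\end{cases}
\end{equation}
\end{enumerate}
\end{definition}

The sum in \eqref{E:mod} is usually drawn as a meridian around two strands,
labelled by the Kirby color $\Omega_h=\sum_W\qd(W)W$.

\section{Weight modules at a root of unity}

\subsection{Braiding and pivotal structure}
Let $\mathcal H^\xi$ act on $M_\nu\otimes M'_{\nu'}$ by $\xi^{\brk{\nu,\nu'}}$,
let $\tau$ be the signed flip, and put
\[
\mathcal R^\xi=\Big(\sum_{a\text{ restricted}}r_a|_{q=\xi}\Big)\mathcal H^\xi.
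\]

\begin{proposition}
The maps $c=\tau\circ\mathcal R^\xi$ form a braiding of $\D$.
\end{proposition}
\begin{proof}
We have $(\Delta\otimes\Id)\mathcal H=\mathcal H_{13}\mathcal H_{23}$ and
$(\Id\otimes\Delta)\mathcal H=\mathcal H_{13}\mathcal H_{12}$. If $x,y$ have
weights $\alpha,\beta$, then
$\mathcal H(x\otimes y)=q^{\brk{\alpha,\beta}}(xK_\beta\otimes yK_\alpha)\mathcal H$.
The same rules hold for $\mathcal H^\xi$. After cancelling $\mathcal H$, the
axioms of an $R$-matrix read
\begin{align*}
\textstyle\sum_a(\Delta\otimes\Id)r_a
 &=\textstyle\sum_{a,b}(r_a)_{13}\,(K_{-|b|}\otimes r_b),\\
\textstyle\sum_a(\Id\otimes\Delta)r_a
 &=\textstyle\sum_{a,b}(r_a)_{13}\,(r_b\otimes K_{|b|}),\\
\textstyle\sum_a r_a\,(E_i\otimes K_i+1\otimes E_i)
 &=\textstyle\sum_a(E_i\otimes K_i^{-1}+1\otimes E_i)\,r_a,\\
\textstyle\sum_a r_a\,(F_i\otimes1+K_i^{-1}\otimes F_i)
 &=\textstyle\sum_a(F_i\otimes1+K_i\otimes F_i)\,r_a.
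\end{align*}
The axioms for $H_i$ and $K_i$ hold because $r_a$ has total weight zero. Once
the weight of each tensor factor is fixed, the sums are finite. By
Theorem~\ref{T:PBW}, they are then identities in tensor powers of
$U_q\otimes_\K\C(q)$.

Let $p$ be the linear projection that fixes $F^aK_\beta E^b$ if $a$ and $b$
are restricted, and kills it otherwise. Apply $p$ to every tensor factor.
Each expanded term involving $r_a$ has a tensor factor equal to $E^a$ or
$F^a$, up to a scalar and some $K_\beta$. The same is true for $r_b$. So only
the terms with restricted exponents survive, and these are defined over
$\K$. Now apply the specialisation $s:U_q\to U$, which satisfies
$s\circ p=s$. We obtain the four identities for $U$, with sums over
restricted exponents. These are the axioms for $\mathcal R^\xi$. Finally,
$\mathcal R^\xi$ is invertible because its first factor is unipotent.
\end{proof}

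The square of the antipode multiplies $E_i$ by $\xi^{\brk{\alpha_i,\alpha_i}}$
and $F_i$ by the inverse scalar. Conjugation by $K_\varpi$ does the same,
since $\brk{\varpi,\alpha_i}\equiv\brk{\alpha_i,\alpha_i}\pmod\ell$. Hence $\D$
is pivotal, with
\[
\coev_M(1)=\sum_jx_j\otimes x_j^*,\qquad
\ev_M(x\otimes\varphi)=(-1)^{\bar x}\varphi(K_\varpi x)
\]
for a homogeneous basis $(x_j)$ of $M$. If $P$ is projective, so is
$P\otimes M$, because $\Hom(P\otimes M,-)\cong\Hom(P,-\otimes M^*)$. The retract
$P^*$ of $P^*\otimes P\otimes P^*$ is then projective too, so $P$ is injective.

Put $\theta_M=\ptr_M(c_{M,M})$. For $f\in\End(M)$ and $\lambda\in\h^*$, put
\[
\chi_\lambda(f)=\sum_\nu\xi^{2\brk{\tilde\lambda,\nu}}\str(f|M_\nu),\qquad
\chi_\lambda(M)=\chi_\lambda(\Id_M).
\]
The function $\chi_\lambda$ is cyclic, and multiplicative on tensor products.
We call a non-zero homogeneous weight vector \emph{singular} if all the $E_i$
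kill it.

\begin{lemma}\label{L:hw}
Let $v\in L$ be a singular vector of weight $\lambda$. Then
$\theta_L(v)=\xi^{\brk{\lambda,\lambda+\varpi}}v$. If $v$ generates $L$, then for
every $M\in\D$ and $f\in\End(M)$,
\[
\ptr_M\big((\Id_L\otimes f)\,c_{M,L}c_{L,M}\big)=\chi_\lambda(f)\Id_L.
\]
\end{lemma}
\begin{proof}
For homogeneous $x\in M_\nu$ we have
$c_{L,M}(v\otimes x)=(-1)^{\bar v\bar x}\xi^{\brk{\lambda,\nu}}x\otimes v$.
Taking $M=L$ and closing the second factor gives the first claim.
Next, $c_{M,L}c_{L,M}(v\otimes x)$ equals $\xi^{2\brk{\lambda,\nu}}v\otimes x$
plus multiples of $F^av\otimes E^ax$ with $a\ne0$. The latter terms change the
weight in $M$, so they do not contribute to the partial trace. The first term
contributes $\xi^{\brk{2\lambda+\varpi,\nu}}\str(f|M_\nu)\,v$ for each $\nu$.
\end{proof}

\subsection{Grading and translation group}
Let $\Gr=\h^*/\Lambda_R$, and let $\D_g$ consist of the modules whose weights
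lie in the coset $g$. This is a $\Gr$-grading of $\D$. Put
\[
\Lambda^0=\{\kappa\in\Lambda_R:\brk{\kappa,\Lambda_R}\subset\ell\Z\},\qquad
\Zt=\Z/2\times\Lambda^0,\qquad N=|\Lambda_R/\Lambda^0|.
\]
The number $N$ is finite because $\ell\Lambda_R\subset\Lambda^0$. Since $\ell$
is odd,
\begin{equation}\label{E:pairing}
(\beta,\beta')\mapsto\xi^{2\brk{\beta,\beta'}}
\text{ is a non-degenerate bicharacter of }\Lambda_R/\Lambda^0.
\end{equation}
For $z=(\bar z,\kappa)\in\Zt$, let $\sigma(z)$ be the one-dimensional module of
parity $\bar z$ and weight $\kappa$.

\begin{lemma}\label{L:free}
The modules $\sigma(z)$ form a free realisation. Compatibility holds with
$\psi(\lambda+\Lambda_R,z)=\xi^{2\brk{\lambda,\kappa}}$.
\end{lemma}
\begin{proof}
The module $\sigma(z)$ has quantum dimension $(-1)^{\bar z}$ and twist
$\xi^{\brk{\kappa,\kappa+\varpi}}=1$. Only $\mathcal H^\xi$ contributes to a
braiding with it, which gives $\psi$. Suppose that $V$ is simple and
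$V\otimes\sigma(z)\cong V$. Then $\kappa=0$, since $V$ has finitely many weights.
Fix a weight $\lambda$ of $V$. Multiplying each homogeneous vector $v$ of weight
$\lambda+\sum k_i\alpha_i$ by $(-1)^{\bar v+k_m}$ is an endomorphism of $V$, hence
a scalar. So each weight space has a single parity, and $\bar z=0$.
\end{proof}

Let $V^\lambda$ be the Verma module induced from an even singular vector of
weight $\lambda$. By Theorem~\ref{T:PBW}, it has dimension $D$, lowest weight
$\lambda+\varpi$, and a unique irreducible quotient. Every non-zero module
contains a singular vector. So irreducible modules are classified by the
weight and parity of their highest weight vector, and those of a given degree
form $N$ free $\Zt$-orbits. For \emph{every} $g\in\Gr$, including $g=0$, let
$\Theta(g)$ be any set of representatives of these orbits. Thus
\begin{equation}\label{E:count}
|\Theta(g)|=N,
\end{equation}
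and the highest weights of the members of $\Theta(g)$ represent $g/\Lambda^0$.

\subsection{Generic semisimplicity}
As in \cite{AGP}, the \emph{critical set} $\XX$ consists of the degrees that
contain an irreducible module of dimension less than $D$. We call the other
degrees, and modules in those degrees, \emph{generic}. We also need the set
\[
\YY=\{\lambda+\Lambda_R:\ 2\brk{\lambda,\beta}\in\Z
\text{ for some non-zero }\beta\in\Lambda_R\}.
\]
It is small, because countably many affine hyperplanes cannot cover $\h^*$.

\begin{proposition}\label{P:ss}
We have $\XX=-\XX\subset\YY$. For $g\notin\XX$, the category $\D_g$ is
semisimple.
\end{proposition}
\begin{proof}
Duality shows that $\XX=-\XX$. If $g\in\XX$, then some $V^\lambda$ with
$\lambda\in g$ is reducible. It therefore has a singular vector of weight
$\lambda-\beta$, with $0\ne\beta\in\Lambda_R$. By Lemma~\ref{L:hw},
$\theta_{V^\lambda}$ is a scalar, equal both to
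$\xi^{\brk{\lambda,\lambda+\varpi}}$ and to
$\xi^{\brk{\lambda-\beta,\lambda-\beta+\varpi}}$. Hence
$2\brk{\lambda,\beta}+\brk{\beta,\varpi-\beta}\in\ell\Z$, and $g\in\YY$.

Now let $g\notin\XX$. It suffices to split any extension
$0\to L'\to M\to L\to0$ of irreducible modules in $\D_g$. Both have dimension
$D$. If their highest weights are $\lambda'$ and $\lambda$, their lowest weights
are therefore $\lambda'+\varpi$ and $\lambda+\varpi$. Write
$\lambda-\lambda'=\sum k_i\alpha_i$.

If $\sum k_i\ge0$, then no $\lambda+\alpha_i$ is a weight of $M$. So the highest
weight vector of $L$ lifts to a homogeneous weight vector $v$ killed by all the
$E_i$. If $\sum k_i<0$, then no $\lambda+\varpi-\alpha_i$ is a weight of $M$. So
the lowest weight vector of $L$ lifts to such a vector $v$ killed by all the
$F_i$. In either case $Uv$ has dimension at most $D$ and maps onto $L$. It is
thus a complement of $L'$.
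\end{proof}

Irreducible modules are simple and regular, so this proves axiom (3) of
Definition~\ref{D:mod}. It also shows that generic modules are projective
in $\D$.

Let $V$ be a generic irreducible module, with highest weight vector $v$ of
weight $\lambda$, and put $s_V=(-1)^{\bar v}$. Summing over the basis $F^av$ gives
\begin{equation}\label{E:char}
\chi_\mu(V)=s_V\,\xi^{2\brk{\tilde\mu,\tilde\lambda}}\,\w(\mu),\qquad
\chi_\mu(V^*)=(-1)^{mn}s_V\,\xi^{-2\brk{\tilde\mu,\tilde\lambda}}\,\w(\mu),
\end{equation}
where $\w$ is the entire function
\[
\w(\mu)=\prod_{\alpha\in\Delta^+_{\bar0}}
\frac{\{\ell\brk{\tilde\mu,\alpha}\}}{\{\brk{\tilde\mu,\alpha}\}}
\prod_{\alpha\in\Delta^+_{\bar1}}\{\brk{\tilde\mu,\alpha}\}.
\]
The second formula in \eqref{E:char} is the first with $\tilde\mu$ replaced by
$-\tilde\mu$. If $\w(\mu)=0$, then $2\brk{\mu,\alpha}\in\Z$ for some root $\alpha$.
So $\w$ has no zero on a coset outside $\YY$.

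\subsection{Ribbon structure}

\begin{proposition}\label{P:ribbon}
The category $\D$ is ribbon, with twist $\theta$.
\end{proposition}
\begin{proof}
Define $\theta'_M$ by $(\theta'_M)^*=\theta_{M^*}$. We must show that
$\theta'=\theta$. As in any braided pivotal category, both families are natural
and satisfy $\theta_{M\otimes W}=c_{W,M}c_{M,W}(\theta_M\otimes\theta_W)$.

If $W$ is generic and irreducible with highest weight $\lambda$, then $W^*$ has
highest weight $-\lambda-\varpi$. Lemma~\ref{L:hw} shows that $\theta_W$ and
$\theta'_W$ are the same non-zero scalar. Hence $\theta=\theta'$ on all generic
modules. Given any $M\in\D_g$, smallness of $\XX$ lets us choose such a $W$ with
$M\otimes W$ generic. Then $\theta_M\otimes\theta_W=\theta'_M\otimes\theta_W$, so
$\theta_M=\theta'_M$.
\end{proof}

\section{Projective modules at a root of unity}

\subsection{The trace formula}
Fix a generic degree $h$ such that $\w$ has no zero on the coset $h$. Any
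$h\notin\YY$ will do, and Corollary~\ref{C:dim} will show that every generic
degree does. Let $I_h$ be the set of highest weights of the members of
$\Theta(h)$. Put
\[
\zeta=(-1)^{mn}N,\qquad e(z)=(-1)^{\bar z}\psi(h,z).
\]
Then $\chi_\mu(\sigma(z))=e(z)$ for all $\mu\in h$. For an endomorphism $f$ in
$\D_0$, define the average
\[
A_h(f)=\frac1\zeta\sum_{\mu\in I_h}\frac{\chi_\mu(f)}{\w(\mu)^2}.
\]

\begin{theorem}[Trace formula]\label{T:trace}
If $P\in\D_0$ is projective and $f\in\End(P)$, then
\[
\sum_{z\in\Zt}e(z)\tr\big(f\,|\Hom(\sigma(z),P)\big)=A_h(f)
=\sum_{z\in\Zt}e(z)\tr\big(f\,|\Hom(P,\sigma(z))\big).
\]
\end{theorem}

Here $f$ acts by composition, and only finitely many terms are non-zero. By
duality, for $V,V'\in\Theta(g)$ we have
\begin{equation}\label{E:schur}
\dim\Hom(\sigma(z),V\otimes V'^*)=\dim\Hom(V\otimes V'^*,\sigma(z))
=\delta_{V,V'}\,\delta_{z,0}.
\end{equation}

\begin{proof}
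Choose one of the two outer expressions, and let $T(f)$ be its difference
with $A_h(f)$. This makes sense for every endomorphism in $\D_0$. The function
$T$ is linear and cyclic, and $T(f\otimes\Id_{\sigma(z)})=e(z)T(f)$. Fix
$W\in\Theta(h)$, with highest weight $\lambda_0$.

\smallskip
\textbf{Step 1: orthogonality.}
\emph{For every endomorphism $u$ in $\D_h$, we have $T(u\otimes\Id_{W^*})=0$.}

By semisimplicity and the properties of $T$ just listed, we may assume that
$u=\Id_V$ with $V\in\Theta(h)$. If $V$ has highest weight $\lambda$, then
\eqref{E:char} gives
\begin{equation}\label{E:fourier}
\chi_\mu(V\otimes W^*)
=(-1)^{mn}s_Vs_W\,\w(\mu)^2\,\xi^{2\brk{\tilde\mu,\lambda-\lambda_0}}.
\end{equation}
By \eqref{E:pairing}, the sum of the last factor over $\mu\in I_h$ is
$N\delta_{V,W}$. Thus $A_h(\Id_{V\otimes W^*})=\delta_{V,W}$. By \eqref{E:schur},
both outer expressions have the same value.

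\smallskip
\textbf{Step 2: a dimension count.}
Let $\mathcal F$ be the space of complex functions $\phi$ on the objects of
$\D_0$ that are additive on short exact sequences and satisfy
$\phi(M\otimes\sigma(z))=e(z)\phi(M)$.
\emph{If $\phi\in\mathcal F$ vanishes on $V\otimes W^*$ for all $V\in\Theta(h)$,
then $\phi=0$.}

Consider the linear map
\[
\mathcal F\to\C^N,\qquad\phi\mapsto\big(\phi(V\otimes W^*)\big)_{V\in\Theta(h)}.
\]
The functions $\chi_\mu$ with $\mu\in I_h$ lie in $\mathcal F$. By
\eqref{E:fourier} and \eqref{E:pairing}, their images form the character table
of $\Lambda_R/\Lambda^0$, up to non-zero factors on rows and columns. So the map
is surjective. On the other hand, an element of $\mathcal F$ is determined by
its values on $\Theta(0)$, so $\dim\mathcal F\le N$ by \eqref{E:count}. The map is
therefore injective.

\smallskip
\textbf{Step 3: conclusion.}
Let $P$ and $f$ be as in the statement, and put $\phi(M)=T(f\otimes\Id_M)$. We
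check that $\phi$ is additive. The term $A_h(f\otimes\Id_M)$ is additive because
$\chi_\mu(f\otimes\Id_M)=\chi_\mu(f)\chi_\mu(M)$. A short exact sequence tensored
with $P$ consists of projective modules, so it splits. It therefore stays exact
under $\Hom(\sigma(z),-)$ and $\Hom(-,\sigma(z))$. The maps $f\otimes\Id$ induce an
endomorphism of the resulting sequence, so their traces add.

Hence $\phi\in\mathcal F$. Step 1, with $u=f\otimes\Id_V$, gives
$\phi(V\otimes W^*)=0$ for all $V\in\Theta(h)$. By Step 2, $T(f)=\phi(\unit)=0$.
\end{proof}

\begin{corollary}\label{C:trace}
Let $g$ be generic, let $V,V'\in\Theta(g)$, and let $f\in\End(V\otimes V'^*)$. If
$V\ne V'$, then $A_h(f)=0$. If $V=V'$, then
\[
f\circ\coev_V=A_h(f)\coev_V\qquad\text{and}\qquad\ev_V\circ f=A_h(f)\ev_V.
\]
\end{corollary}
\begin{proof}
Apply the theorem to the projective module $V\otimes V'^*$ and use
\eqref{E:schur}.
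\end{proof}

\subsection{The m-trace of $\D$}
Fix $h_0\notin\YY$ and $V_0\in\Theta(h_0)$.

\begin{proposition}\label{P:mtrace}
There is an m-trace on the projective modules of $\D$ with $\qd(V_0)\ne0$.
\end{proposition}
\begin{proof}
Put $Q=V_0\otimes V_0^*$. Let $P$ be projective, hence also injective. Given
$u:P\to\unit$ and $v:\unit\to P$, choose $\hat u:P\to Q$ and $\hat v:Q\to P$ with
$u=\ev_{V_0}\circ\,\hat u$ and $v=\hat v\circ\coev_{V_0}$. Set
$(u\,|\,v)=A_{h_0}(\hat u\hat v)$. Corollary~\ref{C:trace} gives
\[
\hat uv=(u\,|\,v)\coev_{V_0},\qquad u\hat v=(u\,|\,v)\ev_{V_0}.
\]
By the first equation, $(u\,|\,v)$ does not depend on $\hat v$. By the second,
it does not depend on $\hat u$. The pairing is thus well defined and bilinear.
If $k:P\to P'$ is a morphism of projectives and $u':P'\to\unit$, then
\begin{equation}\label{E:move}
(u'k\,|\,v)=A_{h_0}(\hat u'k\hat v)=(u'\,|\,kv).
\end{equation}
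Using the pairing for the projective module $P\otimes P^*$, define
\[
\mt_P(f)=\big(\ev_P\,\big|\,(f\otimes\Id_{P^*})\coev_P\big).
\]
Then $\qd(V_0)=A_{h_0}(\Id_Q)=1$. For $f:P\to P'$ and $f':P'\to P$, we have
\[
(f'f\otimes\Id)\coev_P=(f'\otimes f^*)\coev_{P'},\qquad
\ev_P(f'\otimes f^*)=\ev_{P'}(ff'\otimes\Id).
\]
So \eqref{E:move} gives cyclicity. It also gives the partial trace property,
because
\[
\coev_{P\otimes M}=(\Id\otimes\coev_M\otimes\Id)\coev_P,\qquad
\ev_{P\otimes M}=\ev_P(\Id\otimes\ev_M\otimes\Id).\qedhere
\]
\end{proof}

Let $W$ be a generic irreducible module with highest weight $\mu$. Let $P$ be
projective and $f\in\End(P)$. The axioms of an m-trace, naturality of $c$ and
Lemma~\ref{L:hw} give
\begin{equation}\label{E:hopf}
\begin{split}
\mt_P\big(f\ptr_W(c_{W,P}c_{P,W})\big)
&=\mt_{P\otimes W}\big((f\otimes\Id)\,c_{W,P}c_{P,W}\big)\\
&=\mt_{W\otimes P}\big((\Id\otimes f)\,c_{P,W}c_{W,P}\big)
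=\qd(W)\chi_\mu(f).
\end{split}
\end{equation}

\begin{corollary}\label{C:dim}
The function $\w$ has no zero on any generic coset. The m-trace can be rescaled
so that $\qd(V)=s_V/\w(\lambda)$ for every generic irreducible module $V$ with
highest weight $\lambda$.
\end{corollary}
\begin{proof}
With $f=\Id_V$, Equation \eqref{E:hopf} and Lemma~\ref{L:hw} give
$\qd(V)\chi_\lambda(W)=\qd(W)\chi_\mu(V)$. By \eqref{E:char}, the number
$s_V\qd(V)\w(\lambda)$ is therefore independent of $V$. It is non-zero for
$V=V_0$, and we rescale it to $1$.
\end{proof}

We use this normalisation from now on. Note that Corollary~\ref{C:trace} now
applies to every generic $h$.

\subsection{The relative modular structure}

\begin{proposition}[Modularity]\label{P:mod}
Equation \eqref{E:mod} holds in $\D$, with $\zeta=(-1)^{mn}N$.
\end{proposition}
\begin{proof}
Let $k\in\End(P)$ be the left side of \eqref{E:mod} minus the right side, and
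let $f\in\End(P)$. By \eqref{E:hopf} and Corollary~\ref{C:dim}, the left side
contributes
\[
\qd(V)\sum_{\mu\in I_h}\frac{\chi_\mu(f)}{\w(\mu)^2}=\qd(V)\,\zeta A_h(f)
\]
to $\mt_P(fk)$. If $V\ne V'$, this is zero by Corollary~\ref{C:trace}. If
$V=V'$, the same corollary and the identity
$\ptr_{V^*}(\coev_V\circ\ev_V)=\Id_V$ give
\[
\zeta\,\mt_P(f\circ\coev_V\circ\ev_V)=\zeta A_h(f)\,\qd(V).
\]
In both cases, $\mt_P(fk)=0$ for all $f$.

It follows that, for all $F\in\End(P\otimes V_0)$,
\[
\mt_{P\otimes V_0}\big(F(k\otimes\Id)\big)=\mt_P\big(\ptr_{V_0}(F)\,k\big)=0.
\]
The module $P\otimes V_0$ is generic, so its endomorphism algebra is a product
of matrix algebras. On each factor, $\mt$ is a non-zero multiple of the matrix
trace, by Corollary~\ref{C:dim}. Hence $k\otimes\Id=0$, and so $k=0$.
\end{proof}

Lemma~\ref{L:free} and Propositions \ref{P:ss}, \ref{P:ribbon},
\ref{P:mtrace} and \ref{P:mod} verify all of Definition~\ref{D:mod}. This
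proves Theorem~\ref{T:intro} in the following form.

\begin{theorem}\label{T:main}
For positive integers $m\ne n$ and odd $\ell\ge3$, the category $\D$ is a
modular $\Gr$-category relative to $(\Zt,\XX)$. Its modularity parameter is
$(-1)^{mn}|\Lambda_R/\Lambda^0|$.
\end{theorem}

\begin{remark}
The sign $(-1)^{mn}$ does not appear in the computation of the parameter in
\cite{AGP}, where only its non-vanishing matters. It comes from the parity of
the lowest weight vector, that is, from $s_{W^*}=(-1)^{mn}s_W$. This relation
and Corollary~\ref{C:dim} also give $\qd(W^*)=\qd(W)$. The duals of the members
of $\Theta(h)$ are a valid choice of $\Theta(-h)$, so \eqref{E:mod} holds for
either orientation of the meridian.
\end{remark}

\end{document}
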